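\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\ndeg}{ndeg}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Differential Intermediate Values]{On Differential Intermediate Values in Pre-$H$-Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven determined which Liouville closed $H$-fields have the intermediate value property for differential polynomials. We determine this for all $H$-fields, separately for each order. We also show that the property implies a stronger one: no nontrivial open and closed subset of the field is defined by differential polynomial inequalities. This extends the intermediate value theorems for transseries and Hardy fields to continuous semialgebraic functions. For the remaining pre-$H$-fields with nontrivial valuation we give a criterion in terms of the residue field.
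\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $K$ be an ordered differential field with constant field $C$, and let $r\in\N$. As in~\cite{IVP}, $K$ has {\bf $r$-DIVP} if every $P\in K\{Y\}$ of order $\le r$ with $P(f)<0<P(g)$, where $f<g$ in $K$, has a zero in the interval $(f,g)$. It has {\bf DIVP} if this holds for all $r$. Van der Hoeven~\cite{JvdH} proved DIVP for grid-based transseries. The main theorem of Aschenbrenner, van den Dries, and van der Hoeven in~\cite{IVP} says that a \emph{Liouville closed} $H$-field has DIVP iff it is $\omega$-free and newtonian. The ``if'' part is obtained there by transfer from grid-based transseries, using the completeness theorem of~\cite{ADH}. This needs Liouville closedness, and it needs all orders at once.

We remove both restrictions and strengthen the conclusion. Put $y^\dagger:=y'/y$ and $K^\dagger:=\{y^\dagger:y\in K^\times\}$. The {\bf multiplicity} of $P\ne0$ at $a$ is the least degree of a monomial of $P(a+Y)$. If the zero in the definition above can always be taken of odd multiplicity, we speak of {\bf odd} ($r$-)DIVP. A subset of $K$ is {\bf $r$-constructible} if it is a boolean combination of sets $\{y:P(y)>0\}$ with $P\in K\{Y\}$ of order $\le r$.

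\begin{thmA}
Let $K\ne C$ be an $H$-field and $r\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $K$ has $r$-{\rm DIVP};
\item[(ii)] $K$ is real closed, $\lambda$-free if $r=1$, $\omega$-free if $r\ge2$, and $r$-newtonian, and $K^\dagger$ is convex in $K$;
\item[(iii)] $K$ has odd $r$-{\rm DIVP};
\item[(iv)] $\emptyset$ and $K$ are the only $r$-constructible sets that are open and closed in the order topology.
\end{enumerate}
In particular, $K$ has {\rm DIVP} iff $K$ is real closed, $\omega$-free, and newtonian, and $K^\dagger$ is convex.
\end{thmA}

\noindent
(If $K=C$, then $r$-DIVP just says that $K$ is real closed.) The implication (i)$\Rightarrow$(ii) is from~\cite{IVP}; our contribution is that (ii) implies the other conditions. There are $H$-fields with DIVP that are not Liouville closed~\cite[Section~14]{AvdD}, and we show in Proposition~\ref{strict} that $r$-DIVP does not imply $(r+1)$-DIVP. Condition (iv) appears to be new even for the field $\T$ of transseries. It fails for existentially definable sets, as the valuation ring shows. Here is its main consequence.

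\begin{cor}\label{semialg}
Let $K\ne C$ be an $H$-field with $r$-{\rm DIVP}, $r\ge1$, and let $F\colon K^{r+1}\to K$ be continuous and semialgebraic. Put $\Phi(y):=F(y,y',\dots,y^{(r)})$. If $f<g$ and $\Phi(f)<0<\Phi(g)$, then $\Phi$ has a zero in $(f,g)$.
\end{cor}
\begin{proof}
The function $\Phi$ is continuous. If it has no zero in $(f,g)$, then the set $(-\infty,f]\cup\{y\in[f,g]:\Phi(y)<0\}$ is open and closed. This set is $r$-constructible by Tarski's theorem, contradicting (iv).
\end{proof}

\noindent
A pre-$H$-field with DIVP and without a gap is an $H$-field~\cite[Lemma~2.2]{IVP}. If there is a gap, then compositional conjugation, which does not affect DIVP, moves it to $0$. The residue field is then an ordered differential field. Thus the next result covers the remaining pre-$H$-fields with nontrivial valuation.

\begin{thmB}
Let $K$ be a pre-$H$-field with nontrivial valuation and gap $0$. Then $K$ has {\rm DIVP} iff $K$ is real closed and differential-henselian, the map $y\mapsto y^\dagger\colon K^>\to K$ has the intermediate value property, and the residue field of $K$ has odd {\rm DIVP}. In that case $K$ itself has odd {\rm DIVP}.
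\end{thmB}

\noindent
Trivially valued pre-$H$-fields are arbitrary ordered differential fields, and we do not classify those with DIVP. In Theorem~B, odd DIVP for the residue field can be replaced by DIVP when that field is an $H$-field, by Theorem~A. We do not know whether this is so in general.

The proofs use neither DIVP for grid-based transseries nor the completeness theorem; a proof independent of the former was hoped for in~\cite{IVP}. Two ideas come from van der Hoeven's work~\cite{JvdH}: studying signs near cuts with attention to parity, and lowering the order by the Riccati transform. We combine these with the Newton polynomials of~\cite{ADH} and a diagonal argument in a countable elementary substructure.

\subsection*{Application to Hardy fields}
Maximal Hardy fields are $\omega$-free newtonian Liouville closed $H$-fields containing $\R$, by~\cite{MHF}. In a real closed Hardy field containing $\R$, semialgebraic functions defined over $\R$ are evaluated pointwise on germs. So Corollary~\ref{semialg} gives:

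\medskip\noindent
{\em Let $H$ be a Hardy field, $a\in H^m$, and let $F\colon\R^{m+r+1}\to\R$ be continuous and semialgebraic. If $f<g$ in $H$ and
$$F(a,f,\dots,f^{(r)})\ <\ 0\ <\ F(a,g,\dots,g^{(r)})$$
eventually, then every maximal Hardy field containing $H$ has an element $y$ with $f<y<g$ and $F(a,y,\dots,y^{(r)})=0$.}

\medskip\noindent
The polynomial case is in~\cite{MHF}. For earlier intermediate value theorems of order one, see van den Dries~\cite{vdD} and, for definable functions, Kaplan~\cite[Section~8]{Kap}.

\section{Preliminaries}

\subsection*{Notation and terminology}
We follow~\cite{ADH}. From now on $K$ is a pre-$H$-field with valuation ring $\OO$, maximal ideal $\oo$, and asymptotic couple $(\Gamma,\psi)$, where $\Gamma\ne\{0\}$. Its derivation is continuous. If $0\ne y\prec1$, then $y^\dagger<0$. If $f\asymp1$ and $0\ne g\not\asymp1$, then $f^\dagger\prec g^\dagger$.

For $P\in K\{Y\}$ we let $P_d$ be its homogeneous part of degree $d$, and we put $P_{+a}:=P(a+Y)$ and $P_{\times a}:=P(aY)$. Its multiplicity at $0$ is $\mul P$, and $vP$ is its gaussian valuation. If $P\ne0$ is homogeneous of degree $d$ and order $\le s$, then $P(y)=y^dR(y^\dagger)$ for $y\ne0$. Here the \emph{Riccati transform} $R\ne0$ has order $\le s-1$, and $R\in K$ if $s=0$.

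A {\bf ball} is a set $a+\fm\oo$ with $a\in K$, $\fm\in K^>$. For $y\ne0$ put $B_y:=y(1+\oo)$. For $y>0$ the map $z\mapsto z^\dagger$ is strictly decreasing on $B_y$, since $(1+u)^\dagger<0$ for $0<u\prec1$. Let $D$ be a coset of a nonzero convex subgroup of $K$. A statement holds {\bf at the upper end} of $D$ if it holds for all sufficiently large elements of $D$; likewise for the {\bf lower end}.

\subsection*{Newton polynomials}
In this subsection $K$ is a real closed $\lambda$-free $H$-field. (Recall that $\omega$-free implies $\lambda$-free.) Then $K$ has asymptotic integration: $\delta\mapsto\delta+\psi(\delta)$ is a strictly increasing bijection $\Gamma^{\ne}\to\Gamma$. Substituting $\delta=n\gamma/k$ if $k\neq 0$, we get for $n\ge1$ and $k\in\Z$:
\begin{equation}\label{mono}
\gamma\mapsto n\gamma+k\psi(\gamma)\text{ is strictly increasing on $\Gamma^{\ne}$, with image $\Gamma$ if $k\ne0$.}
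\end{equation}
Let $\phi$ range over the positive active elements of $K$; ``eventually'' means ``for all such $\phi$ of sufficiently large valuation''. We quote three results.

\begin{enumerate}
\item[(F1)] Let $P\ne0$, and suppose $K$ is $\omega$-free or $P$ has order $\le1$. Then there are $A\in C[Y]^{\ne}$ and $w\in\N$ such that, with $N_P:=A(Y)(Y')^w$, eventually
$$P^\phi=a_\phi(N_P+R_\phi),\qquad a_\phi\in K^\times,\quad R_\phi\prec^\flat1\text{ in }K^\phi.$$
See \cite[Section~13.3, especially 13.3.6 and 13.3.13]{ADH}. We have $\ndeg P=\deg N_P$. By definition, $K$ is $r$-newtonian if each $P$ of order $\le r$ with $\ndeg P=1$ has a zero in $\OO$.
\item[(F2)] Suppose $K$ is $\omega$-free and $P,Q\ne0$ are homogeneous with $\deg P<\deg Q$. Then there is $g\in K^\times$ such that for $y\in K^\times$ we have $Q^\phi_{\times y}\prec P^\phi_{\times y}$ eventually if $y\prec g$, and $Q^\phi_{\times y}\succ P^\phi_{\times y}$ eventually if $y\succ g$. This is the Eventual Equalizer Theorem of \cite[Chapter~13]{ADH} together with \cite[6.1.5]{ADH}.
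\item[(F3)] Suppose $K$ is $\omega$-free and $r$-newtonian, $r\ge1$. Then no nonzero $P$ of order $\le r$ has a zero outside $K$ in an immediate asymptotic extension of $K$ \cite[Lemma~3.2.1]{NADE}. By \cite[Section~11.4]{ADH} it follows that for such $P$ and any pc-sequence $(a_n)$ without pseudolimit in $K$ we have $\ndeg P_{+a_n,\times(a_{n+1}-a_n)}=0$ for large $n$.
\end{enumerate}

\begin{lemma}\label{asym}
Fix a representation as in {\rm(F1)} and put $a:=a_\phi\phi^{-w}$. There is $\varepsilon\in\Gamma^>$ such that
$$P(c+u)\ \sim\ aA(c+u)(u')^w\qquad\text{whenever $c\in C$ and $0<|vu|<\varepsilon$.}$$
\end{lemma}
\begin{proof}
Replace $K$ by $K^\phi$, so $\phi=1$. By asymptotic integration the convex subgroup $\Gamma^\flat=\{0\}\cup\{\gamma:\psi(\gamma)>0\}$ is nonzero. Let $0\ne vu\in\Gamma^\flat$. Then $\beta:=\psi(vu)>0$, so $\beta<\beta+\psi(\beta)$, and thus $\beta\in\Gamma^\flat$. Hence $A(c+u)(u')^w\asymp^\flat1$. The valuation ring of the flattening is closed under the derivation, so $R_\phi(c+u)\prec^\flat1$.
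\end{proof}

\noindent
Taking $c=0$ we get, for $vu\ne0$ near $0$,
\begin{equation}\label{power}
P(u)\ \sim\ b\,u^m(u^\dagger)^w,\qquad m=\begin{cases}\mul N_P&\text{if }u\prec1,\\ \ndeg P&\text{if }u\succ1,\end{cases}
\end{equation}
where $b\in K^\times$ depends only on the case. If $P$ is homogeneous, then $m=\deg P$.

\begin{cor}\label{zero}
Suppose $K$ is $1$-newtonian, $G$ has order $\le1$, and $G(2u)\sim2G(u)$ at the upper end of $\oo$. Then $G$ has a zero in $\oo$.
\end{cor}
\begin{proof}
For large $g\in\oo$ we have $G_{\times g}(2u)\sim2G_{\times g}(u)$ for all positive $u\succ1$ with $vu$ near $0$. Hence $\ndeg G_{\times g}=1$ by \eqref{power}.
\end{proof}

\section{Odd Balls}\label{balls}

\noindent
In this section $K$ is \emph{countable} and real closed, and $r\ge1$. Fix $k\geq 1$ and a function $\theta$ with domain $\{-1,0,1\}^k$. A {\bf coloring} of order $\le s$, where $s\le r$, is a function
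$$\chi(y)\ =\ \theta\big(\sign P^1(y),\dots,\sign P^k(y)\big)$$
on $K$, with $P^1,\dots,P^k\in K\{Y\}^{\ne}$ of order $\le s$ (the superscripts are indices). If $\chi$ is constant at each end of a coset $D$, we denote its upper and lower values by $\chi^+(D)$ and $\chi^-(D)$. We call $D$ {\bf even} if these agree, and {\bf odd} otherwise. The common value for an even $D$ is its {\bf color}.

We assume the following, for all $P\ne0$ and all colorings $\chi$ of order $\le r$.
\begin{enumerate}
\item[(C1)] $P$ has constant nonzero sign at the upper end of $\oo$.
\item[(C2)] $y\mapsto y^\dagger\colon K^>\to K$ has the intermediate value property.
\item[(C3)] There is a finite $E\subseteq\Gamma$ such that for each convex component $J$ of $\Gamma\setminus E$ there is $d$ with $P(z)\sim P_d(z)$ at both ends of $B_y$ whenever $vy\in J$. For the last component, $d=\mul P$.
\item[(C4)] If $D_0\supset D_1\supset\cdots$ are distinct balls with empty intersection, then for all large $n$ the signs of $P$ at the two ends of $D_n$ agree.
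\item[(C5)] If $a,b\in\OO$, $b-a>\oo$, and all cosets of $\oo$ strictly between $a+\oo$ and $b+\oo$ are even, then $\chi^+(a+\oo)=\chi^-(b+\oo)$.
\end{enumerate}
Colorings are preserved by substitutions $y\mapsto a+by$ with $b\ne0$. So by (C1), $\chi^\pm(D)$ exists for every ball $D$.

By (C2), $I:=(1+\oo)^\dagger$ is a nonzero convex subgroup of $K$. It has no element of least valuation, since $u'\prec(\sqrt u)'$ for $0<u\prec1$, and so it is an $\OO$-module. Thus $I\subseteq y\oo$ for $y>I$. For $y>0$ the map $z\mapsto z^\dagger$ is a decreasing bijection $B_y\to y^\dagger+I$. Applying (C1) at the ends of $B_1$ to $Y^NR(a+Y^\dagger)$, with $N$ large, shows that each $R\ne0$ of order $<r$ has constant sign at each end of $a+I$. So $\chi^\pm(a+I)$ exists if $\chi$ has order $<r$.

We shall prove by induction on $s\le r$:
\begin{enumerate}
\item[$(\mathrm A_s)$] If $\chi$ has order $\le s$, $0<f\le g$, and the balls $B_y$ with $f\le y\le g$ are all even, then they all have the same color.
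\end{enumerate}

\begin{lemma}\label{step}
Assume $(\mathrm A_s)$, and let $\chi$ have order $\le s$. Let $M=\fm\oo$, or let $M=I$ and $s<r$.
\begin{enumerate}
\item[(i)] If $a+M$ is even and is contained in an odd ball $D$, then $D$ contains an odd ball $a+B_y$ or $a-B_y$ with $y>M$.
\item[(ii)] If $b-a>M$ and $\chi^+(a+M)\ne\chi^-(b+M)$, then $(a,b)$ contains an odd ball $a+B_y$ or $b-B_y$ with $y>M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all large $y\in M$, the function $\chi$ has the constant value $\chi^+(a+M)$ on $a+B_y$. So $(\mathrm A_s)$ gives the following: if $g>M$ and all $a+B_y$ with $M<y\le g$ are even, then $a+B_g$ has color $\chi^+(a+M)$. The same holds with $a-B_y$ and $\chi^-(a+M)$.

For (i), note that $D\ne a+M$. Take $g>M$ with $a+g\in D$, so large that $\chi$ has the constant value $\chi^\pm(D)$ on $a\pm B_g$. If the conclusion failed, we would get $\chi^+(D)=\chi^+(a+M)=\chi^-(a+M)=\chi^-(D)$. For (ii), take $g=(b-a)/2$ and use $a+B_g=b-B_g$.
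\end{proof}

\noindent
The new ball in (i) omits $a$. This is where countability comes in.

\begin{lemma}\label{diag}
Let $\mathcal B$ be a set of odd balls for a coloring of order $\le r$. Suppose that for all $D\in\mathcal B$ and $a\in D$ some member of $\mathcal B$ is contained in $D\setminus\{a\}$. Then $\mathcal B=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise, enumerate $K$ and omit its elements one at a time. This gives a decreasing sequence of odd balls with empty intersection, contradicting (C4) for one of $P^1,\dots,P^k$.
\end{proof}

\begin{lemma}\label{modI}
Assume $s<r$ and $(\mathrm A_s)$. Let $\chi$ have order $\le s$, let $a\le b$, and suppose all cosets of $I$ meeting $[a,b]$ are even. Then $a+I$ and $b+I$ have the same color.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of odd balls in $(a,b)$ that are unions of cosets of $I$. By Lemmas~\ref{step}(i) and~\ref{diag}, $\mathcal B$ is empty. Now apply Lemma~\ref{step}(ii) with $M=I$.
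\end{proof}

\begin{lemma}\label{As}
$(\mathrm A_s)$ holds for all $s\le r$.
\end{lemma}
\begin{proof}
Let $\chi,f,g$ be as in $(\mathrm A_s)$, and assume $(\mathrm A_{s-1})$ if $s\ge1$.

First let $y_1<y_2$ in $[f,g]$ with $y_1\asymp y_2$. Rescale so that $y_1=1$. Since $B_y=y+\oo$ for $y\asymp1$, (C5) shows that $B_{y_1}$ and $B_{y_2}$ have the same color. Thus for $y\in[f,g]$ the color of $B_y$ is $\kappa(vy)$, for a function $\kappa$ on $[vg,vf]$.

Next we show that $\kappa$ is locally constant. Let $vg\le\gamma<vf$, and rescale so that $\gamma=0$ and $1\in[f,g]$. Then $f\prec1$, so (C5) with $a=0$, $b=1$ gives $\chi^+(\oo)=\kappa(0)$. Hence $\kappa(\beta)=\kappa(0)$ for all small $\beta>0$. For constancy on the other side of a point, apply this to $y\mapsto\chi(1/y)$ on $[1/g,1/f]$. That coloring is given by the polynomials $Y^{2N}P^i(1/Y)$ with $N$ large, and inversion maps $B_y$ onto $B_{1/y}$, interchanging the ends.

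Finally, let $E$ be the union of the sets given by (C3) for $P^1,\dots,P^k$. Let $y_1<y_2$ in $[f,g]$ be such that $[vy_2,vy_1]$ is disjoint from $E$. Let $R^i$ be the Riccati transform of the homogeneous part of $P^i$ that (C3) assigns to this interval, and put $\rho:=\theta(\sign R^1,\dots,\sign R^k)$. Then
$$\chi^\pm(B_y)\ =\ \rho^\mp(y^\dagger+I)\qquad(y_1\le y\le y_2).$$
If $s=0$, then $\rho$ is constant. If $s\ge1$, then $\rho$ has order $\le s-1$. By (C2), each element between $y_1^\dagger$ and $y_2^\dagger$ is $y^\dagger$ for some $y\in[y_1,y_2]$, so its coset modulo $I$ is even for $\rho$, and Lemma~\ref{modI} applies. In both cases $\kappa(vy_1)=\kappa(vy_2)$.

So $\kappa$ is locally constant, and constant on each convex component of $[vg,vf]\setminus E$. As $E$ is finite and $\Gamma$ is densely ordered, $\kappa$ is constant.
\end{proof}

\begin{prop}\label{main}
Let $\chi$ have order $\le r$ and let $f<g$. Suppose $\chi$ is constant near $f$ and constant near $g$, with $\chi(f)\ne\chi(g)$. Then for some $a\in(f,g)$ all sufficiently small balls containing $a$ are odd. If $\chi=\sign P$, then $P$ has odd multiplicity at $a$.
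\end{prop}
\begin{proof}
By Lemma~\ref{step}(ii) with $M=\fm\oo$ small, the set $\mathcal B$ of odd balls in $(f,g)$ is nonempty. If each $a\in(f,g)$ lay in arbitrarily small even balls, then $\mathcal B$ would be empty by Lemmas~\ref{step}(i) and~\ref{diag}. This proves the first claim.

For the second, arrange $a=0$ and put $m:=\mul P$. Take an odd ball $M=\fm\oo$ with $v\fm$ in the last component of (C3). Take $y\in M^>$ so large that $P$ has its two end signs on $B_y$ and $B_{-y}$, respectively. For $z$ at the upper end of $B_y$ we have $P(-z)\sim P_m(-z)\sim(-1)^mP(z)$. So $m$ is odd.
\end{proof}

\section{DIVP for $H$-Fields}

\noindent
In Lemmas~\ref{easy}--\ref{one}, $K$ is an $H$-field satisfying condition (ii) of Theorem~A.

\begin{lemma}\label{easy}
{\rm(C1)} and {\rm(C2)} hold, and {\rm(C5)} holds for every $\theta$.
\end{lemma}
\begin{proof}
(C1) follows from \eqref{power}.

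For (C2), let $0<f<g$ and let $s$ lie strictly between $f^\dagger$ and $g^\dagger$. By convexity, $s=y^\dagger$ with $y>0$. As $y_1\prec y_2$ implies $y_1^\dagger<y_2^\dagger$, we have $f\preceq y\preceq g$. If $f\not\sim g$, then $f<cy<g$ for some $c\in C^>$. If $f\sim g$, take $c\in C^>$ with $cy\sim f$. Then $f<cy<g$, because $z\mapsto z^\dagger$ is strictly decreasing on $B_f$.

For (C5) we can take $a,b\in C$. Let $a_i,A_i,w_i$ belong to $P^i$ as in Lemma~\ref{asym}, and let $c\in C$. At the upper end of $c+\oo$, the sign of $P^i$ is that of $(-1)^{w_i}a_iA_i$ immediately to the right of $c$. At the lower end it is that of $a_iA_i$ immediately to the left of $c$. Now $C$ is real closed. So if $a\le c<d<e\le b$ in $C$ and no $A_i$ vanishes on $(c,e)$, then
$$\chi^+(c+\oo)\ =\ \chi^+(d+\oo)\ =\ \chi^-(d+\oo)\ =\ \chi^-(e+\oo).$$
Subdivide $[a,b]$ at the zeros of the $A_i$ and use that the cosets of the interior subdivision points are even.
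\end{proof}

\begin{lemma}
{\rm(C3)} holds.
\end{lemma}
\begin{proof}
Suppose $K$ is $\omega$-free. Let $E$ consist of the values $vg$ given by (F2) for the pairs of nonzero homogeneous parts of $P$. For each component $J$ there is then $d$, equal to $\mul P$ for the last one, such that $N_{P_{\times y}}$ is homogeneous of degree $d$ whenever $vy\in J$. Taking parts of degree $d$ in (F1) shows that the same $a_\phi,A,w$ serve for $P_{\times y}$ and $(P_d)_{\times y}$. Now use Lemma~\ref{asym} with $c=1$.

Next suppose $r=1$. Ziegler Hunts~\cite{ZH} constructs eventual equalizers in order one over $\lambda$-free fields; with $K^\dagger$ convex there is also the following direct argument. Let $d<e$ with $P_d,P_e\ne0$. Then $P_e(y)/P_d(y)=y^{e-d}\rho(y^\dagger)$, where $\rho$ is a quotient of two polynomials in $K[Z]$. Let $\zeta$ range over their roots in $K[i]$. If $s$ is a real part of such a root nearest to $z\in K$, then $z-\zeta\asymp\max(|z-s|,|s-\zeta|)$. So there is a finite nonempty $S\subseteq K$, containing these real parts, such that on each component of $K\setminus S$ we have $\rho(z)\asymp a(z-s)^k$, for some $a\in K^\times$, $s\in S$, $k\in\Z$.

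Put into $E$ the finitely many $vy$ with $y^\dagger\in S$. By (C2), as $\gamma=vy$ ranges over a component of $\Gamma\setminus E$, $y^\dagger$ stays in one component of $K\setminus S$. If $s\notin K^\dagger$, then $y^\dagger-s\asymp s$ by convexity. If $s=b^\dagger$, then $vb\in E$ and $v(y^\dagger-s)=\psi(\gamma-vb)$. Thus on each component $v\big(P_e(y)/P_d(y)\big)$ has the form
$$\alpha+(e-d)\gamma\qquad\text{or}\qquad\alpha+(e-d)\gamma+k\psi(\gamma-vb)\quad(k\ne0).$$
By \eqref{mono} each such function is strictly increasing and has a zero in $\Gamma$. Add these zeros to $E$. Doing this for all pairs $d<e$ gives (C3).
\end{proof}

\begin{lemma}
If $K$ is $\omega$-free, then {\rm(C4)} holds.
\end{lemma}
\begin{proof}
Take $a_n\in D_n\setminus D_{n+1}$. Then $(a_n)$ is a pc-sequence, and a pseudolimit in $K$ would lie in every $D_n$. By (F3) and (F1), for large $n$ the sign of $P$ is constant on $a_n+(a_{n+1}-a_n)\OO$. This set contains $D_{n+1}$.
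\end{proof}

\noindent
Without $\omega$-freeness (F3) is unavailable, and order one needs its own argument.

\begin{lemma}\label{one}
If $r=1$, then {\rm(C4)} holds.
\end{lemma}
\begin{proof}
Let $D_n$ be a coset of $M_n=\fm_n\oo$. Each semialgebraic subset of $K$ contains or is disjoint from some $D_n$. Identifying semialgebraic functions that agree on some $D_n$ thus gives a real closure $\G$ of $K(Y)$.

\emph{Step 1: for each nonzero $h\in\G[i]$ there is $h^*\in K[i]^\times$ with $h(y)\sim h^*$ on some $D_n$.} This holds for $Y-\zeta$ as soon as $\operatorname{Re}\zeta\notin D_n$, and hence for polynomials. If $h\in\G^\times$, take a nontrivial relation $\sum_jp_jh^j=0$ with $p_j\in K[Y]$. For large $n$, the Newton polygon of $\sum_jp_j(y)Z^j$ and its residue polynomials do not depend on $y\in D_n$. So $h(D_n)$ meets only finitely many $\sim$-classes. For large $n$ this set is convex and omits $0$, so it meets only one. For $h\in\G[i]$ use real and imaginary parts.

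Put $0^*:=0$. Then $h\mapsto v(h^*)$ is a valuation on $\G[i]$ of residue characteristic zero, invariant under complex conjugation.

\emph{Step 2: factors that change sign.} For $h\in\G$ put $\Phi_h(y):=y'-h(y)$, and let $\dot h,\ddot h$ be the derivatives of $h$ as a semialgebraic function. For large $n$, all $b\in D_n$, and all $z\in M_n$, Taylor's formula gives
$$\Phi_h(b+z)\ =\ \Phi_h(b)+\big(z'-\dot h(b)z\big)-\tfrac12(\ddot h)^*z^2(1+\varepsilon),\qquad\varepsilon\prec1.$$
Fix $b$ and let $z=\pm\fm_nu$ with $\gamma:=vu>0$ small. By \eqref{power}, those of the three terms that are not identically zero have valuations $\alpha_d+d\gamma+w_d\psi(\gamma)$, where $d=0,1,2$, respectively. By \eqref{mono}, one term strictly dominates the others for all small $\gamma$. So $\Phi_h$ has a constant nonzero sign at each end of $D_n$, and these signs differ iff the middle term dominates. The signs do not depend on $b$. Hence, if they differ, then for \emph{every} $b\in D_n$,
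\begin{equation}\label{lin}
\Phi_h(b)\ \prec\ \Phi_h(b+z)\ \sim\ z'-\dot h(b)z\qquad\text{for all large }z\in M_n.
\end{equation}

Suppose (C4) fails for $P\in K[Y,Z]$, where $Z$ stands for $Y'$. Factor $P$ in $\G[Z]$. Its leading coefficient and its monic irreducible quadratic factors have constant nonzero sign on $D_n\times K$ for large $n$. So $P$ has a root $h\in\G$ such that $\Phi_h$ has different signs at the ends of $D_n$ for infinitely many $n$. Passing to a subsequence, we arrange that \eqref{lin} holds for all $n$ and all $b\in D_n$.

\emph{Step 3: isolating a root.} Let $W$ be the set of $g\in\G[i]$ such that for each $n$ there is $b\in D_n$ with $g^*\preceq\Phi_h(b)$. It is a module over the valuation ring of $\G[i]$. Let $m\ge1$ be the number of roots of $P$ in $h+W$, counted with multiplicity. We claim that $G:=\partial^{m-1}P/\partial Z^{m-1}$ has exactly one root $\tilde h$ in $h+W$, which is simple.

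Only finitely many roots are involved, so for this claim we may shrink $W$ to a principal module. The case of the zero module is clear. Otherwise, make an affine substitution taking the disc to the valuation ring, and scale the polynomial to have gaussian valuation $0$. The number of roots in the disc is then the degree of the reduced polynomial, and this drops by one under differentiation as long as it is positive. This proves the claim. Invariance under conjugation gives $\tilde h\in\G$.

For any other root $g$ of $G$ we have $g-h\notin W$, so $y'-g(y)\sim(h-g)^*$ on $D_n$ for large $n$. Hence there is $a\in K[i]^\times$ such that for large $n$,
$$G(y,y')\ =\ a\big(1+\varepsilon(y)\big)\Phi_{\tilde h}(y),\qquad\varepsilon(y)\prec1\qquad(y\in D_n).$$
Given such $n$, take $b\in D_n$ with $(\tilde h-h)^*\preceq\Phi_h(b)$. By \eqref{lin}, $\Phi_{\tilde h}(b+z)\sim z'-\dot h(b)z$ for large $z\in M_n$. So Corollary~\ref{zero} applies to $G_{+b,\times\fm_n}$. Thus $\Phi_{\tilde h}$ has a zero in $D_n$ for all large $n$.

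\emph{Step 4: a contradiction.} Fix a large $n$. Since the balls have empty intersection, there are zeros $y_0,\dots,y_3\in D_n$ of $\Phi_{\tilde h}$ with $y_0-y_1\succ y_1-y_2\succ y_2-y_3\ne0$. In terms of divided differences, $(y_j-y_l)^\dagger=\tilde h[y_j,y_l]$ for $j\ne l$. For $j=0,3$ put $t_j:=(y_j-y_1)/(y_j-y_2)$. The mean value theorem for divided differences gives
$$t_j^\dagger\ =\ (y_1-y_2)\,\tilde h[y_j,y_1,y_2]\ \asymp\ (y_1-y_2)\,(\ddot{\tilde h})^*.$$
So $t_0^\dagger\asymp t_3^\dagger$. But $t_0\sim1$ and $t_3\succ1$, whence $t_0^\dagger\prec t_3^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For (i)$\Rightarrow$(ii), note that $0$-DIVP means real closedness, and use \cite[Lemmas~2.1, 2.3, 2.5]{IVP}. The implication (iii)$\Rightarrow$(i) is trivial, and the proof of Corollary~\ref{semialg} shows (iv)$\Rightarrow$(i).

Assume (ii). This condition is first-order, and each instance of (iii) or (iv) is a first-order statement about finitely many elements of $K$. Passing to an elementary substructure, we may therefore take $K$ countable. By the lemmas above, Proposition~\ref{main} applies for every $\theta$. With $\chi=\sign P$ it gives (iii). The characteristic function of an $r$-constructible set is a coloring for a suitable $\theta$. If the set is open and closed, then this coloring is locally constant, so it is constant by Proposition~\ref{main}. This gives (iv).
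\end{proof}

\subsection*{The orders are distinct}
The next result shows that the cases $r=1,2,\dots$ of Theorem~A concern different classes of $H$-fields.

\begin{prop}\label{strict}
For each $r\ge1$ some Liouville closed $H$-subfield of $\T$ has $r$-{\rm DIVP} but not $(r+1)$-{\rm DIVP}.
\end{prop}
\begin{proof}
Consider towers $\R(x)=K_0\subseteq\dots\subseteq K_m$ of differential subfields of $\T$ in which each step has transcendence degree $\le r$. Their top fields form a directed family; let $K$ be its union. Then $K$ contains all zeros in $\T$ of nonzero $P\in K\{Y\}$ of order $\le r$. So it inherits Liouville closedness and $r$-DIVP from $\T$.

Put $n:=r+2$. By Katz~\cite[Theorem~4.2.7]{Katz}, the differential Galois group $G_0$ of $y^{(n)}=xy$ over $\mathbb C(x)$ is $\mathrm{SL}_n(\mathbb C)$ for odd $n$ and $\mathrm{Sp}_n(\mathbb C)$ for even $n$. We use the classical fact that proper algebraic subgroups of these groups have codimension $\ge n-1$.

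Given a tower, fix a fundamental system in a Picard--Vessiot extension of $K_m[i]$. It generates a Picard--Vessiot extension of each $K_j[i]$, with group $G_j$, say. Then $G_{j+1}\subseteq G_j$, and comparing transcendence degrees gives $\dim G_j\le\dim G_{j+1}+r$. As $r<n-1$, induction yields $G_m=G_0$. So $G_m$ leaves no line of solutions invariant.

Let $R$ be the Riccati transform of $Y^{(n)}-xY$, of order $r+1$. A zero of $R$ in $K_m$ would give an invariant line, so $R$ has no zero in $K$. However, $R(0)=-x<0$ and $R(x)\sim x^n>0$.
\end{proof}

\section{DIVP in the Presence of a Gap}

\noindent
In this section $K$ is real closed with gap $0$, that is, $\psi(\gamma)<0<\gamma+\psi(\gamma)$ for all $\gamma>0$. Applying this to $\gamma/n$ gives $n|\psi(\gamma)|<|\gamma|$ for all $n\geq 1$ and $\gamma\ne0$. The derivation is small, and bars denote images over the ordered differential residue field $\kk$. Recall that $K$ is \emph{differential-henselian} if every nonzero linear differential operator over $\kk$ is surjective on $\kk$, and every $P\asymp1$ with $\mul\overline P=1$ has a zero in $\oo$.

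We use the logarithmic decomposition of~\cite{JvdH}. Put $u_0:=u$ and $u_{j+1}:=u_j^\dagger$, when defined. The rule $u_j'=u_ju_{j+1}$ turns $P$ of order $\le r$ into a polynomial $\widetilde P\in K[U_0,\dots,U_r]$ with $P(u)=\widetilde P(u_0,\dots,u_r)$. The $K$-algebra morphism $P\mapsto\widetilde P$ is defined over $\Z$ and converts total degree into degree in $U_0$. It sends $Y^{(n)}$ to $U_0\cdots U_n$ plus a polynomial in $U_0,\dots,U_{n-1}$. So it is injective, also over $\kk$, and hence preserves the gaussian valuation.

\begin{lemma}\label{log}
Let $P\asymp1$. Among the terms $aU_0^{i_0}\cdots U_r^{i_r}$ of $\widetilde P$ with $a\asymp1$, take the one with $(-i_0,i_1,\dots,i_r)$ lexicographically largest. Then $i_0=\mul\overline P$, and
$$P(u)\ \sim\ au_0^{i_0}\cdots u_r^{i_r}\qquad\text{for all small enough $vu>0$.}$$
If the coefficients of $P$ lie in a subfield of $\OO$, this holds for all $u\in\oo^{\ne}$. Maximizing $(i_0,\dots,i_r)$ instead gives the same formula, with $i_0=\deg\overline P$, for $vu<0$ near $0$.
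\end{lemma}
\begin{proof}
For $0\ne u\not\asymp1$ and $j\ge1$ we have $u_j\succ1$ and $n|vu_j|<|vu_{j-1}|$ for all $n$. So the chosen term strictly dominates the other terms with coefficient $\asymp1$. It also strictly dominates those with coefficient $\prec1$ once $|vu|$ is small. If the coefficients of $P$ lie in a subfield of $\OO$, there are no terms of the latter kind.
\end{proof}

\noindent
For $0\ne u\prec1$ we have $u_1<0$ and $u_j>0$ for $j\ge2$, and replacing $u$ by $-u$ changes only $u_0$. Thus (C1) holds, and for $P\asymp1$ and $a\in\OO$,
\begin{equation}\label{parity}
a+\oo\text{ is odd for }\sign P\quad\Longleftrightarrow\quad\overline P\text{ has odd multiplicity at }\overline a.
\end{equation}

\begin{lemma}\label{nec}
If $K$ has {\rm DIVP}, then {\rm(C2)} holds, $K$ is differential-henselian, and $\kk$ has odd {\rm DIVP}.
\end{lemma}
\begin{proof}
For (C2), apply DIVP to $\pm(Y'-sY)$, as in~\cite{IVP}. If $P\asymp1$ and $\mul\overline P=1$, then $P$ has a zero in $\oo$ by \eqref{parity}.

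For surjectivity it suffices to solve $L(y)=1$ in $\OO$, where $L\asymp1$ is homogeneous of degree $1$. By Lemma~\ref{log}, $L(u)\succ1$ for $u\succ1$ with $vu$ near $0$. So there is a solution between $-u$ and $u$. If no solution lies in $\OO$, this gives solutions $y_0\succ y_1\succ\cdots\succ1$. The zeros $y_n-y_{n+1}$ of $L$ then have distinct valuations, so they are linearly independent over $C\subseteq\OO$, which is impossible. Thus $K$ is differential-henselian.

By \cite[7.1.3]{ADH}, some differential subfield $F\subseteq\OO$ now maps isomorphically onto $\kk$. Let $P\in F\{Y\}$ and $f<g$ in $F$ satisfy $P(f)<0<P(g)$, and suppose $P$ has even multiplicity at each $a\in F\cap[f,g]$. For such $a$, Lemma~\ref{log} shows that $P$ has a constant nonzero sign on $a+\oo^{\ne}$, and $P(a)$ has this sign or is zero. Fix $\delta\in\oo^{\ne}$. Then $P(Y)+P(Y+\delta)$ is negative at $f$, positive at $g$, and has no zero in $[f,g]$. This contradicts DIVP.
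\end{proof}

\begin{lemma}\label{gap34}
{\rm(C3)} holds for all $r$. If $K$ is differential-henselian, then so does {\rm(C4)}.
\end{lemma}
\begin{proof}
Let $d<e$ with $P_d,P_e\ne0$. By the Equalizer Theorem \cite[6.0.1, 6.1.5]{ADH}, the difference $v\big((P_e)_{\times y}\big)-v\big((P_d)_{\times y}\big)$ is a strictly increasing function of $vy$ with a zero. Let $E$ be the set of these zeros. For $Q\ne0$ we have $v(Q_{+1})=vQ$, so by Lemma~\ref{log}, $vQ(1+u)$ tends to $vQ$ as $vu>0$ tends to $0$. Applying this to the homogeneous parts of $P_{\times y}$ gives (C3).

For (C4), write $D_n=b_n+\fm_n\oo$ and $P^{[n]}:=P_{+b_n,\times\fm_n}$. If $P^{[n]}(0)\asymp P^{[n]}$ for some $n$, then $P$ has constant sign on $D_n$ and we are done. Suppose there is no such $n$. As $P^{[n+1]}=P^{[n]}(a+bY)$ with $a,b\prec1$, we get $P^{[n+1]}\prec P^{[n]}$ for all $n$. The derivation of $\kk$ is nontrivial, so there are $t_n\asymp1$ with $P^{[n]}(t_n)\asymp P^{[n]}$. Then $y_n:=b_n+\fm_nt_n$ defines a pc-sequence without pseudolimit in $K$, and $P(y_n)$ pseudoconverges to $0$. By \cite[Section~6.9]{ADH}, $K$ has a proper immediate differentially algebraic extension with small derivation. But Pynn-Coates~\cite{PC} proved that differential-henselian asymptotic fields have no such extension.
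\end{proof}

\begin{lemma}\label{gap5}
If {\rm(C2)} holds and $\kk$ has odd {\rm DIVP}, then {\rm(C5)} holds for all $\chi=\sign P$.
\end{lemma}
\begin{proof}
Let $M\in\OO$ and $N\in\N$ with $M,N\ge2$. We first construct positive $s_0,\dots,s_r\asymp1$ such that
$$s_r>M,\qquad s_j^\dagger=s_{j+1}\quad\text{and}\quad s_j>s_{j+1}^N\qquad(j<r).$$
Put $e_0:=1/M$ and $w:=e_0/(2+2N|e_0'|)$. Let $e:=e_0-w$ if $w'\le e_0'$, and $e:=w^2$ otherwise. In both cases $e\asymp1$, $0<e<e_0$, and $e'>-1/N$. So $s_r:=1/e$ satisfies $s_r>M$ and $Ns_r^\dagger<s_r$.

Suppose $s:=s_{j+1}\asymp1$ has been found, with $s>M$ and $Ns^\dagger<s$. For $y>\OO$ we have $(s^N)^\dagger<s<y^\dagger$, so (C2) gives $s_j>s^N$ with $s_j^\dagger=s$. Then $s_j\asymp1$ because $\psi$ takes only negative values, and $Ns_j^\dagger=Ns\le s^N<s_j$. This completes the construction.

Now let $a,b$ be as in (C5), and arrange $P\asymp1$. By \eqref{parity} and odd DIVP, $\overline P$ does not take both positive and negative values on $(\overline a,\overline b)$. So it suffices to show that it takes the signs $\chi^+(a+\oo)$ and $\chi^-(b+\oo)$ there. By translation and reflection we need only treat $\chi^+(\oo)$, with $a=0$.

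Take $N>\deg\widetilde P$ and $t:=1/s_0$. Then $t_0=1/s_0$, $t_1=-s_1$, and $t_j=s_j$ for $2\le j\le r$. These have the same signs as the $u_j$ for $0<u\prec1$. At $(t_0,\dots,t_r)$, the monomial chosen in Lemma~\ref{log} exceeds in absolute value each other monomial of $\widetilde P$ with coefficient $\asymp1$ by a factor of at least $M$. So for large enough $M\in\OO$ we have $0<\overline t<\overline b$ and $\sign\overline P(\overline t)=\chi^+(\oo)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
DIVP implies real closedness, so the conditions are necessary by Lemma~\ref{nec}. Conversely, assume they hold. They are first-order, so we can take $K$ countable, as in the proof of Theorem~A. By Lemmas~\ref{log}, \ref{gap34}, and~\ref{gap5}, Section~\ref{balls} applies for every $r$, with $k=1$ and $\theta$ the identity. Proposition~\ref{main} gives odd DIVP.
\end{proof}

\end{document}
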